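\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cwt}{\operatorname{\overline{wt}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\Pex}{{}_t\Pp^{\gtrdot}_{c_{g_0}\cdots c_{g_{t-1}}}}
\newcommand{\Pwk}{{}^d_t\Pp^{\gg}_{c_{g_0}\cdots c_{g_{t-1}}}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}

\title{A telescoping proof of the character formula for multi-grounded partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

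\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dousse and Konan which writes the
character of a standard module of an affine Lie algebra as a generating function
for multi-grounded partitions. We read the parts of a partition as the successive
drops in degree under the isomorphism $\B(\lambda)\simeq\B(\lambda')\ot\B$
attached to a perfect crystal. The size of the partition then telescopes, and
the difference conditions reduce to a check on three tensor factors. Both
identities of the theorem come from one bijection. The (KMN)$^2$ character
formula is not assumed, and is recovered as a consequence.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider an affine Kac--Moody algebra $\gf$ and a dominant integral weight
$\lambda$. The character
$$\ch L(\lambda)=\sum_{\mu}\dim L(\lambda)_\mu\, e^{\mu}$$
of the irreducible module of highest weight $\lambda$ has non-negative
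coefficients, but the Weyl--Kac formula \cite{Kac} computes it through an
alternating sum. One would like to have combinatorial objects which these
coefficients count.

Kang, Kashiwara, Misra, Miwa, Nakashima and Nakayashiki \cite{KMN} found such
objects, the $\lambda$-paths in a perfect crystal $\B$. Their result, known as
the (KMN)$^2$ character formula, gives the weight of a path in terms of an energy
function $H$ on $\B\ot\B$. Primc \cite{Primc} derived partition identities from
it by treating $H$ as a matrix of difference conditions. Dousse and Konan turned
this into a general method, first for constant ground state paths \cite{DK19},
and then for ground state paths $(g_k)_{k\geq0}$ of any period $t$ \cite{DK22}.
Their main theorem concerns two sets of coloured partitions, called
multi-grounded, whose last $t$ parts are prescribed. These sets and the integer
$D$ are defined in Section~\ref{sec:def}.

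\begin{theo}[Dousse--Konan {\cite[Theorem 1.1]{DK22}}]\label{theo:main}
Let $\B$ be a perfect crystal of level $\ell$, let $\lambda$ be a dominant
classical weight of level $\ell$, and let $d$ be a positive integer. Put
$q=e^{-\delta/(d_0D)}$, and $c_b=e^{\cwt b}$ for $b\in\B$. Then
$c_{g_0}\cdots c_{g_{t-1}}=1$, and
\begin{align}
\sum_{\pi\in\,\Pex}C(\pi)q^{|\pi|}&=e^{-\lambda}\ch L(\lambda),\label{eq:main1}\\
\sum_{\pi\in\,\Pwk}C(\pi)q^{|\pi|}&=\frac{e^{-\lambda}\ch L(\lambda)}{(q^d;q^d)_\infty},
\label{eq:main2}
\end{align}
where $(q^d;q^d)_\infty=\prod_{k\geq1}(1-q^{dk})$.
\end{theo}

This theorem has since been used at higher levels, see \cite{DHK,Han}, and the
crystal structure of some of the partitions of type $A_1^{(1)}$ is described in
\cite{DJ}. The only earlier proof we know is that of \cite{DK22}. It quotes the
(KMN)$^2$ formula, rearranges the weight of a path period by period, and builds
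a bijection for \eqref{eq:main1}. A second bijection, with cases depending on the
lengths of two partitions, then gives \eqref{eq:main2}.

\medskip
We start one step earlier, from the isomorphism
$\Psi:\B(\lambda)\to\B(\lambda')\ot\B$ on which the theory of perfect crystals
rests. Apart from general facts on crystals, it is the only result we quote, and
its statement involves no energy function, no grading by $\delta$ and no
partitions. For $v\in\B(\lambda)$, put $v_0=v$ and $\Psi(v_k)=v_{k+1}\ot p_k$.
We measure the $k$-th part, relative to the ground, by the drop in degree
$$\deg v_k-\deg v_{k+1}.$$
These drops add up to $\deg v$, so there is no weight to compute. It remains to
see that they satisfy the difference conditions, and this is the content of
Lemma~\ref{lem:second}: \emph{the energy is the second difference of the degree}.

\medskip
Several ingredients come from earlier work. Lemma~\ref{lem:path} is the path
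realisation of \cite{KMN}, whose short deduction from $\Psi$ we include.
Lemma~\ref{lem:second} is a local form of the weight formula of the same paper,
and following the energy along crystal arrows is the idea behind that formula.
Infinite sequences which agree with a ground state far out appear, as normally
ordered sequences, in the work of Kashiwara, Miwa, Petersen and Yung \cite{KMPY}.
Under additional hypotheses, they decompose a Fock space as $L(\lambda)$ tensored
with a bosonic Fock space, which is a counterpart of \eqref{eq:main2} for modules.
Finally, the denominator in \eqref{eq:main2} is obtained by adding an ordinary
partition, as in \cite{DK19,DK22}, and our correspondence unwinds to the
composite of the two bijections of \cite{DK22}. What we contribute is its
description by degrees, and the proof which this description allows.

\medskip
Section~\ref{sec:crystals} collects the background. Section~\ref{sec:multi}
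defines multi-grounded partitions and proves Theorem~\ref{theo:main}; the proof
occupies Section~\ref{sec:proof}. Section~\ref{sec:examples}, on which the proof
does not depend, recovers the (KMN)$^2$ formula and works out a small example.

\section{Perfect crystals and ground state paths}\label{sec:crystals}

Our conventions are those of \cite{HK} and \cite{DK22}.

\subsection{Affine Lie algebras and characters}

Write $\alpha_i$, $h_i$, $\Lambda_i$ $(0\leq i<n)$ for the simple roots, simple
coroots and fundamental weights of $\gf$, and $\delta=\sum_i d_i\alpha_i$ for the
null root. The scaling element $\partial$ of the Cartan subalgebra satisfies
$\alpha_i(\partial)=\delta_{i,0}$ and $\Lambda_i(\partial)=0$. Each weight $\mu$
therefore splits as
$$\mu=\bar\mu+\mu(\partial)\,\frac{\delta}{d_0},\qquad
\text{where }\ \bar\mu=\sum_i\mu(h_i)\Lambda_i$$
is its classical part. Let $\bar P^+_\ell$ be the finite set of weights of level
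$\ell$ in $\sum_i\Z_{\geq0}\Lambda_i$.

For $\mu\in\bar P^+_\ell$, let $\B(\mu)$ be the crystal of $L(\mu)$, with
Kashiwara operators $\te_i,\tf_i$ and highest weight vertex $u_\mu$. We have
$\ch L(\mu)=\sum_{v\in\B(\mu)}e^{\wt v}$ and $\varphi_i(u_\mu)=\mu(h_i)$. Every
vertex is obtained from $u_\mu$ by applying operators $\tf_i$, and $\tf_i$ lowers
the weight by $\alpha_i$. Let $\cwt v$ be the classical part of $\wt v$, and call
$\deg v=-(\wt v)(\partial)$ the \emph{degree} of $v$. Thus
\begin{equation}\label{eq:deg}
\wt v=\cwt v-\frac{\delta}{d_0}\deg v,\qquad \deg u_\mu=0,\qquad
\deg(\te_iv)=\deg v-\delta_{i,0}\quad\text{if }\te_iv\neq0.
\end{equation}

The tensor product of crystals is associative, and weights add in it. The
operator $\te_i$ acts on the left factor of $x\ot y$ if
$\varphi_i(x)\geq\varepsilon_i(y)$, and on the right factor otherwise. The
operator $\tf_i$ acts on the left factor if $\varphi_i(x)>\varepsilon_i(y)$, and
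on the right factor otherwise.

\subsection{Perfect crystals}

Fix a perfect crystal $\B$ of level $\ell$, in the sense of
\cite[Definition 10.5.1]{HK}. For $b\in\B$, put
$\varepsilon(b)=\sum_i\varepsilon_i(b)\Lambda_i$ and
$\varphi(b)=\sum_i\varphi_i(b)\Lambda_i$. The weight
$\cwt b=\varphi(b)-\varepsilon(b)$ has level $0$. By definition, each
$\mu\in\bar P^+_\ell$ equals $\varphi(b_\mu)$ for exactly one $b_\mu\in\B$, and
$\varepsilon(b^\mu)$ for exactly one $b^\mu\in\B$. Consequently
$\mu\mapsto\varepsilon(b_\mu)$ is a permutation of $\bar P^+_\ell$.

\begin{theo}[\cite{KMN}; see also {\cite[Chapter 10]{HK}},
{\cite[Theorem 2.15]{BFKL}}]\label{theo:psi}
For each $\mu\in\bar P^+_\ell$, there is a bijection
$$\Psi:\B(\mu)\longrightarrow\B(\varepsilon(b_\mu))\ot\B$$
which commutes with all $\te_i$ and $\tf_i$, preserves classical weights, and
sends $u_\mu$ to $u_{\varepsilon(b_\mu)}\ot b_\mu$.
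\end{theo}

Fix $\lambda\in\bar P^+_\ell$, and define $\lambda_0=\lambda$,
$g_k=b_{\lambda_k}$ and $\lambda_{k+1}=\varepsilon(g_k)$. The sequence
$(g_k)_{k\geq0}$ is the \emph{ground state path}. A \emph{$\lambda$-path} is a
sequence $(p_k)_{k\geq0}$ in $\B$ with $p_k=g_k$ for all large $k$. Since we are
iterating a permutation of a finite set, $(\lambda_k)$ and $(g_k)$ are periodic,
with the same least period $t$. As $\cwt g_k=\lambda_k-\lambda_{k+1}$, we have
\begin{equation}\label{eq:groundwt}
\cwt g_0+\cdots+\cwt g_{t-1}=0.
\end{equation}

Fix also an \emph{energy function}. This is a map $H:\B\ot\B\to\Z$ such that,
whenever $\te_i(b'\ot b)\neq0$,
\begin{equation}\label{eq:energy}
H(\te_i(b'\ot b))-H(b'\ot b)=
\begin{cases}
0&\text{if }i\neq0,\\
1&\text{if }i=0\text{ and }\te_0\text{ acts on }b',\\
-1&\text{if }i=0\text{ and }\te_0\text{ acts on }b.
\end{cases}
\end{equation}

\section{Multi-grounded partitions}\label{sec:multi}

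\subsection{Definition}\label{sec:def}

The definitions below are those of \cite[Section 3]{DK22}. Put
$$H_\lambda=H-\frac1t\sum_{k=0}^{t-1}H(g_{k+1}\ot g_k).$$
Let $D$ be any positive integer such that $DH_\lambda$ takes integer values and
\begin{equation}\label{eq:D}
\frac1t\sum_{k=0}^{t-1}(k+1)DH_\lambda(g_{k+1}\ot g_k)\in\Z.
\end{equation}
For instance, $D=2t$ will do. Attach a distinct colour $c_b$ to each $b\in\B$,
and write $m_{c_b}$ for the integer $m$ in colour $c_b$. We call
$$\gap(m_{c_b},m'_{c_{b'}})=m-m'-DH_\lambda(b'\ot b)$$
the \emph{gap} between two coloured integers. The relations $x\gtrdot y$ and
$x\gg y$ mean $\gap(x,y)=0$ and $\gap(x,y)\geq0$, respectively.

For either relation $\succ$, the \emph{ground} consists of coloured integers
$\gamma_k=u^{(k)}_{c_{g_k}}$ $(0\leq k<t)$ such that
$\gamma_0\succ\cdots\succ\gamma_{t-1}\succ\gamma_0$ and
$u^{(0)}+\cdots+u^{(t-1)}=0$. We extend $\gamma_k$ and $u^{(k)}$ periodically to
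all $k\geq0$. By the choice of $H_\lambda$, the $t$ gaps around this cycle always
add up to $0$. So for both relations the conditions amount to
\begin{equation}\label{eq:ground}
u^{(k)}-u^{(k+1)}=DH_\lambda(g_{k+1}\ot g_k),\qquad u^{(0)}+\cdots+u^{(t-1)}=0.
\end{equation}
The first equations fix the $u^{(k)}$ up to a common shift, and the last one
fixes the shift. The solution is integral by \eqref{eq:D}, because
$\sum_{k=0}^{t-1}(k+1)(u^{(k)}-u^{(k+1)})=-tu^{(0)}$.

\begin{deff}\label{def:multi}
A \emph{multi-grounded partition} with relation $\succ$ is a sequence of coloured
integers
$$\pi=(\pi_0,\ldots,\pi_{s-1},\gamma_0,\ldots,\gamma_{t-1}),\qquad s\geq0,$$
in which each term is related by $\succ$ to the next, and
$(\pi_{s-t},\ldots,\pi_{s-1})\neq(\gamma_0,\ldots,\gamma_{t-1})$ if $s\geq t$.
The sum of its parts is $|\pi|$, and the product of its colours is $C(\pi)$.

The set $\Pex$ consists of those with $t\mid s$ in which all gaps between
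consecutive parts are $0$. The set $\Pwk$ consists of those with $t\mid s$ in
which all these gaps lie in $d\Z_{\geq0}$.
\end{deff}

From now on $q=e^{-\delta/(d_0D)}$, and products of colours are evaluated at
$c_b=e^{\cwt b}$.

\subsection{Connection with perfect crystals}\label{sec:proof}

Given $v\in\B(\lambda)$, define $v_k\in\B(\lambda_k)$ and $p_k\in\B$ by
$$v_0=v,\qquad\Psi(v_k)=v_{k+1}\ot p_k\quad(k\geq0).$$

\begin{lem}\label{lem:path}
We have $v_k=u_{\lambda_k}$ for all large $k$, and $v\mapsto(p_k)_{k\geq0}$ is a
bijection from $\B(\lambda)$ to the set of $\lambda$-paths.
\end{lem}

\begin{proof}
Since $\varphi_i(u_{\lambda_{k+1}})=\varepsilon_i(g_k)$, every $\tf_i$ acts on
the right factor of $\Psi(u_{\lambda_k})=u_{\lambda_{k+1}}\ot g_k$. So if $v_k$
is obtained from $u_{\lambda_k}$ by $r\geq1$ operators $\tf_i$, then $v_{k+1}$ is
obtained from $u_{\lambda_{k+1}}$ by at most $r-1$ of them. Hence
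$v_k=u_{\lambda_k}$ for some $k$, and from that index on $v_k=u_{\lambda_k}$ and
$p_k=g_k$. Conversely, the unique preimage of a $\lambda$-path is found by
setting $v_k=u_{\lambda_k}$ for large $k$ and descending with
$v_k=\Psi^{-1}(v_{k+1}\ot p_k)$.
\end{proof}

\begin{lem}\label{lem:second}
For all $v\in\B(\lambda)$ and $k\geq0$,
$$\deg v_k-2\deg v_{k+1}+\deg v_{k+2}=H(p_{k+1}\ot p_k)-H(g_{k+1}\ot g_k).$$
\end{lem}

\begin{proof}
For $w\in\B(\lambda_k)$, write $\Psi(w)=w'\ot b$ and $\Psi(w')=w''\ot b'$, and put
$$\Delta(w)=\deg w-2\deg w'+\deg w''-H(b'\ot b).$$
The claim is that $\Delta(v_k)=\Delta(u_{\lambda_k})$. As $\B(\lambda_k)$ is
connected, it is enough to show that $\Delta(\te_iw)=\Delta(w)$ when
$\te_iw\neq0$.

The operator $\te_i$ acts on one factor of $w''\ot b'\ot b$. By associativity, it
replaces $w'$ by $\te_iw'$ unless this factor is $b$, and it replaces $b'\ot b$
by $\te_i(b'\ot b)$ unless this factor is $w''$. If $i\neq0$, no term of $\Delta$
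changes. If $i=0$, then \eqref{eq:deg} and \eqref{eq:energy} give the following
increments.
$$
\begin{array}{c|cccc}
\te_0\text{ acts on}&\deg w&\deg w'&\deg w''&H(b'\ot b)\\ \hline
w''&-1&-1&-1&0\\
b'&-1&-1&0&1\\
b&-1&0&0&-1
\end{array}
$$
In each row $\Delta$ is unchanged.
\end{proof}

Let $\X$ be the set of all infinite sequences $\pi=(\pi_k)_{k\geq0}$ of coloured
integers with $\pi_k=\gamma_k$ for large $k$. No difference condition is imposed.
By \eqref{eq:ground} and \eqref{eq:groundwt}, the block
$(\gamma_0,\ldots,\gamma_{t-1})$ has sum $0$ and colour product
$c_{g_0}\cdots c_{g_{t-1}}=1$. We may therefore define $|\pi|$ and $C(\pi)$ from
the first $N$ terms of $\pi$, where $N$ is any large multiple of $t$.

\begin{prop}\label{prop:bij}
For $v\in\B(\lambda)$ and a finitely supported sequence of integers
$\nu=(\nu_k)_{k\geq0}$, let $\pi_k$ have colour $c_{p_k}$ and size
\begin{equation}\label{eq:parts}
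u^{(k)}+D(\deg v_k-\deg v_{k+1})+\nu_k.
\end{equation}
Then $(v,\nu)\mapsto\pi$ is a bijection onto $\X$. With $|\nu|=\sum_k\nu_k$, it
satisfies
\begin{equation}\label{eq:props}
\gap(\pi_k,\pi_{k+1})=\nu_k-\nu_{k+1}\qquad\text{and}\qquad
C(\pi)q^{|\pi|}=e^{\wt v-\lambda}q^{|\nu|}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:path}, $p_k=g_k$ and $\deg v_k=0$ for large $k$, so $\pi\in\X$.
By the same lemma, the colours of any element of $\X$ come from a unique $v$. Its
sizes then determine $\nu$, which is finitely supported. This proves bijectivity.

By \eqref{eq:ground} and Lemma~\ref{lem:second}, the sizes of $\pi_k$ and
$\pi_{k+1}$ differ by
$$DH_\lambda(g_{k+1}\ot g_k)+D\bigl(H(p_{k+1}\ot p_k)-H(g_{k+1}\ot g_k)\bigr)
+\nu_k-\nu_{k+1}.$$
As $H-H_\lambda$ is constant, this is
$DH_\lambda(p_{k+1}\ot p_k)+\nu_k-\nu_{k+1}$, which gives the gap.

Finally, let $N$ be a large multiple of $t$, so that $v_N=u_\lambda$. Over
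$0\leq k<N$, the sizes \eqref{eq:parts} telescope to $|\pi|=D\deg v+|\nu|$, and
the weights $\cwt p_k=\cwt v_k-\cwt v_{k+1}$ telescope to $\cwt v-\lambda$. The
second formula now follows from \eqref{eq:deg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We have seen that $c_{g_0}\cdots c_{g_{t-1}}=1$. Take a multi-grounded partition
with $t\mid s$, and repeat its ground forever. This gives an element of $\X$ with
the same $|\pi|$ and $C(\pi)$, and the new gaps are $0$. To go back, cut the
sequence into blocks of length $t$, and keep only the first block of the final
run of ground blocks. In this way $\Pex$ is identified with the elements of $\X$
whose gaps are all $0$, and $\Pwk$ with those whose gaps all lie in
$d\Z_{\geq0}$.

By Proposition~\ref{prop:bij}, the first condition says that $\nu=0$, and the
second says that $\nu$ is an ordinary partition into multiples of $d$. In both
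cases $v$ is arbitrary. Summing $e^{\wt v-\lambda}q^{|\nu|}$ over these pairs
gives \eqref{eq:main1} and \eqref{eq:main2}. Each monomial occurs finitely often,
since $\lambda-\wt v$ and $\delta$ are sums of simple roots and the weight spaces
of $L(\lambda)$ are finite-dimensional.
\end{proof}

\section{Examples of application}\label{sec:examples}

\subsection{The (KMN)$^2$ character formula}

Multiply the identity of Lemma~\ref{lem:second} by $k+1$ and sum over $k\geq0$.
The left-hand side collapses to $\deg v$. For large $N$, we also have
$\cwt v=\lambda_N+\sum_{k<N}\cwt p_k$ and $\lambda=\lambda_N+\sum_{k<N}\cwt g_k$.
Hence
$$\wt v=\lambda+\sum_{k\geq0}(\cwt p_k-\cwt g_k)
-\frac{\delta}{d_0}\sum_{k\geq0}(k+1)\bigl(H(p_{k+1}\ot p_k)-H(g_{k+1}\ot g_k)\bigr).$$
Together with Lemma~\ref{lem:path}, this is the formula of \cite{KMN} from which
the proof in \cite{DK22} begins.

\subsection{The Lie algebra $A_1^{(1)}$}

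At level $1$, take $\B=\{1,2\}$ with $\tf_1(1)=2$ and $\tf_0(2)=1$, so that
$c_1=c_2^{-1}=e^{\alpha_1/2}$. An energy function is given by $H(1\ot2)=0$, and
$H=1$ on the three other vertices. For $\lambda=\Lambda_0$, the ground state path
is $(g_0,g_1,\ldots)=(2,1,2,1,\ldots)$, and $t=2$. With $D=4$, we get
$q=e^{-\delta/4}$ and the ground $((-1)_{c_2},1_{c_1})$. The function
$DH_\lambda$ equals $-2$ on $1\ot2$ and $2$ elsewhere. For $\nu=0$, formula
\eqref{eq:parts} gives the following partitions.
$$
\begin{array}{c|c|c|c}
v&(\deg v_k)_{k\geq0}&\pi&C(\pi)q^{|\pi|}\\ \hline
u_{\Lambda_0}&(0,0,0,0,\ldots)&((-1)_{c_2},1_{c_1})&1\\
\tf_0u_{\Lambda_0}&(1,0,0,0,\ldots)&(3_{c_1},1_{c_1},(-1)_{c_2},1_{c_1})&e^{-\alpha_0}\\
\tf_1\tf_0u_{\Lambda_0}&(1,0,0,0,\ldots)&(3_{c_1},1_{c_2},(-1)_{c_2},1_{c_1})
&e^{-\alpha_0-\alpha_1}\\
\tf_0\tf_1\tf_0u_{\Lambda_0}&(2,1,1,0,\ldots)
&(3_{c_1},1_{c_2},3_{c_1},1_{c_1},(-1)_{c_2},1_{c_1})&e^{-2\alpha_0-\alpha_1}
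\end{array}
$$
In each row all gaps vanish, and the last entry is $e^{\wt v-\Lambda_0}$.

\section{Conclusion}

The colours of a multi-grounded partition encode a vertex of $\B(\lambda)$, and
its gaps encode an ordinary partition which is independent of that vertex. The
two identities of Theorem~\ref{theo:main} correspond to two choices for the
allowed gaps, $\{0\}$ and $d\Z_{\geq0}$. Any other set $S\subset\Z_{\geq0}$
containing $0$ can be treated in the same way. Since
$|\nu|=\sum_k(k+1)(\nu_k-\nu_{k+1})$, Proposition~\ref{prop:bij} shows that the
multi-grounded partitions with $t\mid s$ and all gaps in $S$ are generated by
$$e^{-\lambda}\ch L(\lambda)\,\prod_{k\geq1}\ \sum_{a\in S}q^{ka}.$$

\end{document}
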